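\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{THM}{Theorem}[section]
\newtheorem*{THMMAINMAT}{Theorem \ref{thm:matrix}}
\newtheorem{LEM}[THM]{Lemma}
\newcommand\form[1]{\langle #1\rangle}
\newcommand\rk{\operatorname{rank}}
\newcommand\F{\mathbb F}
\newcommand\CC{\mathcal C}
\newcommand\DD{\mathcal D}
\newcommand\BB{\mathcal B}
\newcommand\tight{\sqsubseteq}

\begin{document}
\title[A short proof of well-quasi-ordering for matrices]
{A Short Proof of Well-quasi-ordering for Skew-Symmetric or Symmetric
Matrices of Bounded Rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oum proved that skew-symmetric or symmetric matrices of bounded rank-width
over a finite field are well-quasi-ordered by taking Schur complements and
principal submatrices. We give a short self-contained proof, which also yields
his labeled version for Lagrangian chain-groups. It uses neither linked
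branch-decompositions nor the lemma on trees of Robertson and Seymour. Instead,
we split each term of a minimal bad sequence by removing a maximal well-linked
subset. The linking theorem that we need is read off from Rado's theorem on
independent transversals.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a $V\times V$ matrix, where $V$ is finite. Its submatrix with rows
in $X$ and columns in $Y$ is denoted by $M[X,Y]$, and the \emph{principal}
submatrices are those of the form $M[X]=M[X,X]$. When $A=M[C]$ is nonsingular
and $W=V\setminus C$, the \emph{Schur complement} of $A$ is
\[
(M/A)=M[W]-M[W,C]\,A^{-1}M[C,W].
\]
We allow $C=\emptyset$, which gives $M$ itself. Square matrices are
\emph{isomorphic} if they agree after renaming the indices. The purpose of this
paper is to give a short proof of the following theorem of Oum~\cite{Oum2012}.
(Rank-width is recalled in Section~\ref{sec:prelim}.)

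\begin{THMMAINMAT}
Fix a finite field $\F$ and an integer $k$. Suppose that each of
$M_1,M_2,\ldots$ is a skew-symmetric or symmetric matrix over $\F$ whose
rank-width is at most $k$. Then there are $i<j$ and a nonsingular principal
submatrix $A$ of $M_j$ such that some principal submatrix of $(M_j/A)$ is
isomorphic to $M_i$.
\end{THMMAINMAT}

Oum's work unifies the well-quasi-ordering theorems for
\begin{itemize}
\item graphs of bounded tree-width (Robertson and Seymour~\cite{RS1990}),
\item matroids of bounded branch-width representable over a fixed finite field
(Geelen, Gerards, and Whittle~\cite{GGW2002}), and
\item graphs of bounded rank-width (Oum~\cite{Oum2008}).
\end{itemize}

His proof follows the plan of~\cite{GGW2002}. He translates matrices into
Lagrangian chain-groups, extends Tutte's linking theorem to them, and develops
minors and sums of chain-groups with ordered boundaries. He then applies two
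theorems from~\cite{GGW2002}: the existence of linked branch-decompositions,
and a version of the lemma on trees of~\cite{RS1990}.
Kant\'e~\cite{Kante2012} extended the result to $\sigma$-symmetric matrices by
the same steps. We know of no other proof.

We keep Lagrangian chain-groups and shorten the rest in three ways.
\begin{itemize}
\item Both imported theorems are avoided. Their place is taken by
Lemma~\ref{lem:split}, which splits a set in two by removing a maximal
well-linked subset. A branch-decomposition is used only once, to show that
well-linked sets have connectivity at most $3k$, and it can be any
decomposition of width at most $k$.
\item The linking theorem becomes a direct application of Rado's theorem
(Lemma~\ref{lem:link}).
\item A part of a chain-group is represented just by its restriction to a
subset. The bilinear form recovers the boundary, so boundaries need not be
chosen or tracked under minors. Pivots are not needed either.
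\end{itemize}

Several ingredients are borrowed. Section~\ref{sec:lagrangian} consists of
basic facts from~\cite{Oum2012}, which builds on work of Tutte and Bouchet.
Lemmas~\ref{lem:link}, \ref{lem:sum}, and~\ref{lem:schur} play the roles of
Oum's linking theorem, his connection types, and his Lemma~7.2, respectively.
We use well-linked sets in the sense of
Korhonen~\cite{Korhonen2024,Korhonen2025}, who applies them to graph
algorithms; a strict variant appears in~\cite{GGW2009}.
Lemmas~\ref{lem:uncross}--\ref{lem:extend} are routine uncrossing arguments of
the kind used there, and bounds like Lemma~\ref{lem:bound} are familiar from
approximation algorithms for width parameters~\cite{OS2006,Korhonen2025}.
Minimal bad sequences are due to Nash-Williams~\cite{NW1963}, and combining them
with an induction on connectivity is the idea behind the lemma on trees. The
step that we believe to be new is Lemma~\ref{lem:split}, together with its use
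in Section~\ref{sec:main}. Apart from linear algebra and two elementary facts
on well-quasi-orders, everything that we use is proved below.

Sections~\ref{sec:prelim} and~\ref{sec:lagrangian} contain definitions and basic
facts. Section~\ref{sec:wl} treats well-linked sets for an arbitrary
connectivity function. Section~\ref{sec:wqochain} proves the labeled theorem for
chain-groups, and Section~\ref{sec:wqomat} deduces Theorem~\ref{thm:matrix}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Branch-width and rank-width}
A \emph{connectivity function} on a finite set $V$ assigns a nonnegative integer
$\lambda(X)$ to each $X\subseteq V$ so that $\lambda(\emptyset)=0$,
$\lambda(X)=\lambda(V\setminus X)$, and
\begin{equation}\label{eq:sub}
\lambda(X\cap Y)+\lambda(X\cup Y)\le\lambda(X)+\lambda(Y).
\end{equation}
Applying \eqref{eq:sub} to $X$ and $V\setminus Y$ gives
\begin{equation}\label{eq:posi}
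\lambda(X\setminus Y)+\lambda(Y\setminus X)\le\lambda(X)+\lambda(Y).
\end{equation}

Consider a tree of maximum degree at most $3$ whose set of leaves is $V$. Each
edge divides $V$ into two \emph{sides}. We say that $\lambda$ has
\emph{branch-width} at most $k$ if $|V|\le1$ or there is such a tree in which
every side $X$ satisfies $\lambda(X)\le k$. The \emph{rank-width} of a
skew-symmetric or symmetric $V\times V$ matrix $M$ is the branch-width of the
function $X\mapsto\rk M[X,V\setminus X]$.

\subsection{Well-quasi-orders}
An infinite sequence $a_1,a_2,\ldots$ in a quasi-order is \emph{bad} if
$a_i\not\le a_j$ whenever $i<j$. A set containing no bad sequence is
\emph{well-quasi-ordered}, or \emph{wqo}. A union of two wqo subsets of a
quasi-order is wqo, and every infinite sequence in a wqo set has an infinite
nondecreasing subsequence; see \cite[Chapter~12]{Diestel}.

\subsection{Independent transversals}
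For completeness we include the standard proof of Rado's theorem.

\begin{THM}[Rado~\cite{Rado1942}]\label{thm:rado}
Let $(A_v)_{v\in E}$ be a finite family of finite subsets of a vector space.
Suppose that $A(J)=\bigcup_{v\in J}A_v$ spans a space of dimension at least
$|J|$ for every $J\subseteq E$. Then there are vectors $a_v\in A_v$ such that the
family $(a_v)_{v\in E}$ is linearly independent.
\end{THM}
\begin{proof}
Shrink the sets as far as the hypothesis allows. If all are singletons, we are
done. Otherwise some $A_v$ contains distinct vectors $a_1,a_2$. Since $a_i$
cannot be removed, there is $J_i\subseteq E\setminus\{v\}$ such that the span
$S_i$ of $A(J_i)\cup(A_v\setminus\{a_i\})$ has dimension at most $|J_i|$. This
gives the contradiction
\[
|J_1|+|J_2|\ge\dim(S_1+S_2)+\dim(S_1\cap S_2)
\ge|J_1\cup J_2|+1+|J_1\cap J_2|.\qedhere
\]
\end{proof}

\section{Lagrangian chain-groups}\label{sec:lagrangian}

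\subsection{Definitions}
Fix a finite field $\F$ and a sign $\varepsilon\in\{1,-1\}$. Give $K=\F^2$ the
bilinear form $\form{(a,b),(c,d)}=ad-\varepsilon bc$. Note that it vanishes on
each of the two coordinate axes. For a finite set $V$, give $K^V$ the form
$\form{f,g}=\sum_{v\in V}\form{f(v),g(v)}$. This form is nondegenerate, and
$\form{g,f}=-\varepsilon\form{f,g}$. A \emph{Lagrangian chain-group} on $V$ is a
subspace $N\subseteq K^V$ with $N=N^\bot$; thus $\dim N=|V|$.

Let $C,D\subseteq V$ be disjoint. Take the members of $N$ whose first coordinate
vanishes on $D$ and whose second coordinate vanishes on $C$, and restrict them
to $V\setminus(C\cup D)$. The resulting space is called a \emph{minor} of $N$.
The form vanishes on every minor, because it vanishes on $N$ and the elements of
$C\cup D$ contribute zero.

\subsection{Connectivity}
For $X\subseteq V$, let $N_X\subseteq K^X$ be the space of restrictions to $X$
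of members of $N$, and let $N_X^\bot$ be its orthogonal space in $K^X$. Put
\[
\lambda_N(X)=\dim N_X-|X|.
\]
The two coordinates of $f(v)$ define linear functionals $p_v,q_v$ of $f\in N$.
Let $U(X)$ be the span of $\{p_v,q_v:v\in X\}$ in the dual space $N^*$. Then
\begin{equation}\label{eq:U}
\dim U(X)=\dim N_X=|X|+\lambda_N(X).
\end{equation}

\begin{LEM}\label{lem:basic}
Let $N$ be a Lagrangian chain-group on $V$ and let $X\subseteq V$. Then
$N_X^\bot$ is a subspace of $N_X$ of codimension $2\lambda_N(X)$. Moreover,
$\lambda_N$ is a connectivity function with $\lambda_N(X)\le|X|$.
\end{LEM}
\begin{proof}
A vector of $K^X$ lies in $N_X^\bot$ if and only if its extension by zero lies
in $N^\bot=N$. Hence $N_X^\bot\subseteq N_X$. Also
$\dim N_X^\bot=2|X|-\dim N_X=|X|-\lambda_N(X)$, which gives the codimension and
shows that $0\le\lambda_N(X)\le|X|$.

The restriction map $N\to N_{V\setminus X}$ has kernel isomorphic to $N_X^\bot$.
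Comparing dimensions yields $\lambda_N(V\setminus X)=\lambda_N(X)$. Finally,
\eqref{eq:sub} follows from \eqref{eq:U}, since $U(X\cup Y)=U(X)+U(Y)$ and
$U(X\cap Y)\subseteq U(X)\cap U(Y)$.
\end{proof}

The \emph{branch-width} of $N$ is that of $\lambda_N$.

\subsection{Matrix representations}
For a $V\times V$ matrix $M$ with $M^t=\varepsilon M$, let
\[
N(M)=\{(x,Mx):x\in\F^V\}\subseteq\F^V\times\F^V=K^V.
\]

\begin{LEM}\label{lem:graph}
The space $N(M)$ is a Lagrangian chain-group, and its branch-width equals the
rank-width of $M$.
\end{LEM}
\begin{proof}
It has dimension $|V|$, and
$\form{(x,Mx),(y,My)}=x^t(M-\varepsilon M^t)y=0$. Its restriction to $X$
consists of the pairs $(x,M[X]x+u)$ with $x\in\F^X$ and $u$ in the column space
of $M[X,V\setminus X]$. So $\lambda_{N(M)}(X)=\rk M[X,V\setminus X]$.
\end{proof}

\section{Well-linked sets}\label{sec:wl}

In this section, $\lambda$ is any connectivity function on $V$ whose value on
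each singleton is at most $1$.

A set $X\subseteq V$ is \emph{well-linked} if it has no partition $(X_1,X_2)$
with both $\lambda(X_1)<\lambda(X)$ and $\lambda(X_2)<\lambda(X)$. For example,
singletons are well-linked.

We say that $X$ is \emph{tight in} $Y$, and write $X\tight Y$, if
$X\subseteq Y$ and $\lambda(X)\le\lambda(Z)$ whenever
$X\subseteq Z\subseteq Y$. This relation is transitive: if $X\tight Y\tight W$
and $X\subseteq Z\subseteq W$, then \eqref{eq:sub} gives
\[
\lambda(Z)\ge\lambda(Z\cap Y)+\lambda(Z\cup Y)-\lambda(Y)
\ge\lambda(Z\cap Y)\ge\lambda(X).
\]

\begin{LEM}\label{lem:uncross}
If $X$ is well-linked and $Z\subseteq V$, then $\lambda(Z\cup X)\le\lambda(Z)$
or $\lambda(Z\setminus X)\le\lambda(Z)$.
\end{LEM}
\begin{proof}
We have $\lambda(X\cap Z)\ge\lambda(X)$ or
$\lambda(X\setminus Z)\ge\lambda(X)$. Apply \eqref{eq:sub} in the first case
and \eqref{eq:posi} in the second.
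\end{proof}

\begin{LEM}\label{lem:bound}
If $\lambda$ has branch-width at most $k$, where $k\ge1$, then
$\lambda(X)\le3k$ for every well-linked set $X$.
\end{LEM}
\begin{proof}
We may assume that $|V|\ge2$. Take a tree witnessing the branch-width. By
Lemma~\ref{lem:uncross} and the symmetry of $\lambda$, every edge has a side $Z$
with $\lambda(Z\setminus X)\le k$. Direct the edge away from one such side, and
let $t$ be a sink. The edges at $t$, together with $\{t\}\setminus X$ if $t$ is
a leaf, express $V\setminus X$ as a union of at most three sets on which
$\lambda$ is at most $k$. So $\lambda(X)=\lambda(V\setminus X)\le3k$ by
\eqref{eq:sub}.
\end{proof}

\begin{LEM}\label{lem:notwl}
If $Y$ is not well-linked, then it has a partition $(Y_1,Y_2)$ such that
$\lambda(Y_i)<\lambda(Y)$ and $Y_i\tight Y$ for $i=1,2$.
\end{LEM}
\begin{proof}
Among the partitions with $\lambda(Y_1),\lambda(Y_2)<\lambda(Y)$, choose one
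minimizing $\lambda(Y_1)+\lambda(Y_2)$. Suppose that
$Y_1\subseteq Z\subseteq Y$ and $\lambda(Z)<\lambda(Y_1)$. Then
\eqref{eq:posi}, applied to $Z$ and $Y_2$, gives
$\lambda(Y\setminus Z)<\lambda(Y_2)$, and $(Z,Y\setminus Z)$ is a better choice.
Thus $Y_1\tight Y$, and likewise $Y_2\tight Y$.
\end{proof}

\begin{LEM}\label{lem:extend}
Let $X\subseteq Y$ with $X$ well-linked. If $Z$ minimizes $\lambda$ subject to
$X\subseteq Z\subseteq Y$, then $Z$ is well-linked.
\end{LEM}
\begin{proof}
Let $(Z_1,Z_2)$ be a partition of $Z$. For some $i$ we have
$\lambda(X\cap Z_i)\ge\lambda(X)$, and then
$\lambda(Z_i)\ge\lambda(Z_i\cup X)\ge\lambda(Z)$ by \eqref{eq:sub} and the
choice of $Z$.
\end{proof}

The next lemma is the heart of the proof.

\begin{LEM}\label{lem:split}
Let $|Y|\ge2$ and $d=\lambda(Y)$. Then $Y$ has a partition into nonempty sets
$A,B$ with $\lambda(A),\lambda(B)\le2d+1$ and the following property: if $X$ is
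well-linked, $\lambda(X)\le d$, and $X$ is tight in $A$ or in $B$, then $X$ is
tight in $Y$.
\end{LEM}
\begin{proof}
If $d=0$, let $A$ be any singleton in $Y$. This works, because a set with
$\lambda(X)=0$ is tight in all its supersets, and $\lambda(Y\setminus A)\le1$
by \eqref{eq:posi}.

Suppose that $d\ge1$. Call a proper subset of $Y$ a \emph{candidate} if it is
well-linked and its $\lambda$-value is at most $d$. Let $A$ be an
inclusion-wise maximal candidate and let $B=Y\setminus A$. Singletons are
candidates, so $A\ne\emptyset$. Also $\lambda(B)\le2d$ by \eqref{eq:posi}.
Lemma~\ref{lem:extend} implies the following.
\begin{itemize}
\item[($*$)] If a candidate $X$ is not tight in $Y$, then every set $Z$
minimizing $\lambda$ subject to $X\subseteq Z\subseteq Y$ is a candidate with
$\lambda(Z)<\lambda(X)$.
\end{itemize}
Here $Z\ne Y$ because $\lambda(Z)<d$. By ($*$) and maximality, $A\tight Y$.
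Hence every set tight in $A$ is tight in $Y$.

Now suppose that a candidate $X$ is tight in $B$ but not in $Y$, and take $Z$ as
in ($*$). Since $X\subseteq Z\setminus A\subseteq B$, we have
\[
\lambda(Z\setminus A)\ge\lambda(X)>\lambda(Z).
\]
Lemma~\ref{lem:uncross} therefore gives $\lambda(Z\cup A)\le\lambda(Z)$. So
$Z\cup A$ is another minimizer, and it is a candidate by ($*$). It contains the
subset $X$ of $B$, which is nonempty because $\lambda(X)>0$. This contradicts
the maximality of $A$.
\end{proof}

\section{Well-quasi-ordering of Lagrangian chain-groups}\label{sec:wqochain}

Fix a well-quasi-order $(Q,\preceq)$. In this section every element $v$ of the
ground set of a chain-group carries a label $\mu(v)\in Q$. For
Theorem~\ref{thm:matrix} it is enough to take $|Q|=1$ and ignore the labels. We
prove the labeled form of \cite[Theorem~6.1]{Oum2012}.

\begin{THM}\label{thm:chain}
Let $k$ be an integer. For $i=1,2,\ldots$, let $N_i$ be a labeled Lagrangian
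chain-group on $V_i$ over $\F$ of branch-width at most $k$. Then there are $i<j$
and an injection $\iota:V_i\to V_j$ such that $\mu(v)\preceq\mu(\iota(v))$ for
all $v\in V_i$, and $N_i$ is a minor of $N_j$ once $V_i$ is identified with
$\iota(V_i)$.
\end{THM}

Fixing $\varepsilon$ loses nothing, since one can pass to a subsequence.

\subsection{Pieces}
A \emph{piece} is a pair $(N,X)$, where $N$ is a labeled Lagrangian chain-group
and $X$ is a subset of its ground set. Its \emph{order} is $\lambda_N(X)$. An
\emph{embedding} of $(N,X)$ into $(N',Y)$ consists of an injection
$\iota:X\to Y$ and a linear map $\varphi:N_X\to N'_Y$ such that
\begin{itemize}
\item[(E1)] for each $v\in X$, we have $\mu(v)\preceq\mu(\iota(v))$ and
$\varphi(f)(\iota(v))=f(v)$ for all $f\in N_X$;
\item[(E2)] for each $w\in Y\setminus\iota(X)$, one coordinate axis of $K$
contains $\varphi(f)(w)$ for all $f\in N_X$.
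\end{itemize}
We write $(N,X)\le(N',Y)$ if there is an embedding. Embeddings compose, so $\le$
is a quasi-order. Since the form vanishes on the axes,
\begin{equation}\label{eq:isometry}
\form{\varphi(f),\varphi(g)}=\form{f,g}\qquad\text{for all }f,g\in N_X.
\end{equation}
The pieces with $|X|\le1$ are wqo, because $K$ has finitely many subspaces and
$Q$ is wqo.

\subsection{Linking}

\begin{LEM}\label{lem:link}
If $X\tight Y$ with respect to $\lambda_N$, then $(N,X)\le(N,Y)$.
\end{LEM}
\begin{proof}
For every $J\subseteq Y\setminus X$, equation \eqref{eq:U} and tightness give
\[
\dim U(X\cup J)-\dim U(X)=|J|+\lambda_N(X\cup J)-\lambda_N(X)\ge|J|.
\]
By Theorem~\ref{thm:rado} in the space $N^*/U(X)$, we can choose
$\ell_w\in\{p_w,q_w\}$ for $w\in Y\setminus X$ so that the $\ell_w$ are linearly
independent modulo $U(X)$. Let $G\subseteq N$ be their common kernel. By
independence, for every $f\in N$ there is $g\in G$ on which each functional in
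$U(X)$ takes the same value as on $f$. In other words, the restriction map
$G\to N_X$ is surjective. A linear right inverse of this map, followed by
restriction to $Y$, is the required $\varphi$, with $\iota$ the inclusion.
\end{proof}

\subsection{Sums}

\begin{LEM}\label{lem:sum}
Let $\mathcal A$ be a wqo set of pieces of bounded order. Then the pieces
$(N,X\cup Y)$ with $(N,X),(N,Y)\in\mathcal A$ and $X\cap Y=\emptyset$ are wqo.
\end{LEM}
\begin{proof}
Consider a sequence of such pieces $(N_i,X_i\cup Y_i)$. After passing to a
subsequence, we may assume that
$m=2\lambda_{N_i}(X_i)+2\lambda_{N_i}(Y_i)$ is constant, and that for every $i$
there are embeddings of $(N_i,X_i)$ into $(N_{i+1},X_{i+1})$ and of $(N_i,Y_i)$
into $(N_{i+1},Y_{i+1})$. In $K^{X_i\cup Y_i}$, put
\[
E_i=(N_i)_{X_i}\oplus(N_i)_{Y_i},\qquad L_i=(N_i)_{X_i\cup Y_i}.
\]
Then $L_i\subseteq E_i$, so Lemma~\ref{lem:basic} gives
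\[
E_i^\bot\subseteq L_i^\bot\subseteq L_i\subseteq E_i
\qquad\text{and}\qquad \dim(E_i/E_i^\bot)=m.
\]

Let $\Phi_i:E_i\to E_{i+1}$ be the direct sum of the two embeddings. By
\eqref{eq:isometry}, the subspace $\Phi_i^{-1}(E_{i+1}^\bot)$ is contained in
$E_i^\bot$. Its codimension in $E_i$ is at most $m$, so it equals $E_i^\bot$.
Hence $\Phi_i$ induces an isomorphism $E_i/E_i^\bot\to E_{i+1}/E_{i+1}^\bot$.

These isomorphisms identify all the quotients with one finite vector space. So
there are $i<j$ for which $L_i/E_i^\bot$ and $L_j/E_j^\bot$ are the same
subspace of it. Then $\Phi_{j-1}\circ\cdots\circ\Phi_i$ maps $L_i$ into $L_j$.
This map, with the union of the two composite injections, satisfies (E1) and
(E2). Thus $(N_i,X_i\cup Y_i)\le(N_j,X_j\cup Y_j)$.
\end{proof}

\subsection{Main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
We may assume that $k\ge1$. Let $\mathcal P$ be the set of all pieces $(N_i,X)$
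of the given chain-groups. We denote a piece by its second entry; tightness and
well-linkedness refer to the chain-group in its first entry. Call
$\CC\subseteq\mathcal P$ \emph{closed} if $X\tight Y\in\CC$ implies $X\in\CC$.
Let $\CC_d$ be the set of members of $\CC$ of order at most $d$, so that
$\CC_{-1}=\emptyset$.

\smallskip\noindent\textbf{Claim.}
\emph{If $\CC$ is closed and the well-linked members of $\CC_d$ are wqo, then
$\CC_d$ is wqo.}

\smallskip
Indeed, by induction on $d$ we may assume that $\CC_{d-1}$ is wqo. By
Lemma~\ref{lem:notwl}, each member of $\CC_d$ that is not well-linked is a
disjoint union of two members of $\CC_{d-1}$. These unions are wqo by
Lemma~\ref{lem:sum}, and the claim follows.

\smallskip
We show that $\mathcal P_0$ is wqo. Suppose not. Call $(\CC,d)$ \emph{critical}
if $\CC$ is closed, $\CC_{d-1}$ is wqo, and $\CC_d$ is not. Then
$(\mathcal P,0)$ is critical. No pair with $d>3k$ is critical, by the claim,
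since the well-linked members of $\CC_d$ then lie in $\CC_{d-1}$ by
Lemma~\ref{lem:bound}. So we can choose a critical pair $(\CC,d)$ with $d$
maximum.

Choose a bad sequence $Y_1,Y_2,\ldots$ in $\CC_d$ recursively, taking $|Y_n|$
minimum subject to $Y_1,\ldots,Y_n$ being the beginning of a bad sequence in
$\CC_d$. Let
\[
\BB=\{X: X\tight Y_n\text{ and }X\ne Y_n\text{ for some }n\}\subseteq\CC_d.
\]
Then $\BB$ is wqo. For suppose that $X_1,X_2,\ldots$ is bad, where $X_j$ is a
proper tight subset of $Y_{n(j)}$. After discarding initial terms, we may assume
that $n=n(1)\le n(j)$ for all $j$. Since $X_j\le Y_{n(j)}$ by
Lemma~\ref{lem:link}, no $Y_i$ with $i<n$ satisfies $Y_i\le X_j$. So
$Y_1,\ldots,Y_{n-1},X_1,X_2,\ldots$ is bad, contrary to the choice of $Y_n$.

Both $\CC_{d-1}$ and the set of pieces with at most one element are wqo. Hence
all but finitely many $Y_n$ have order exactly $d$ and at least two elements.
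Split each such $Y_n$ into $A_n$ and $B_n$ by Lemma~\ref{lem:split}, and let
\[
\DD=\{X: X\tight A_n\text{ or }X\tight B_n\text{ for some such }n\}.
\]
This set is closed, because $\tight$ is transitive. By Lemma~\ref{lem:split},
every well-linked member of $\DD_d$ belongs to $\BB$. So $\DD_d$ is wqo by the
claim. As no pair $(\DD,d')$ with $d'>d$ is critical, $\DD_{2d+1}$ is wqo too.
It contains all $A_n$ and $B_n$, so the pieces $Y_n=A_n\cup B_n$ are wqo by
Lemma~\ref{lem:sum}. This is a contradiction.

Thus $\mathcal P_0$ is wqo. It contains every $(N_i,V_i)$, so for some $i<j$
there is an embedding $(\iota,\varphi)$ of $(N_i,V_i)$ into $(N_j,V_j)$.
Identify $V_i$ with $\iota(V_i)$. By (E1) and (E2), $N_i$ is contained in a
minor $N'$ of $N_j$ on $V_i$. The form vanishes on $N'$, so
$N'\subseteq N_i^\bot=N_i$. Therefore $N_i=N'$.
\end{proof}

\section{Well-quasi-ordering of skew-symmetric or symmetric matrices}
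\label{sec:wqomat}

\begin{THM}[Oum~\cite{Oum2012}]\label{thm:matrix}
Fix a finite field $\F$ and an integer $k$. Suppose that each of
$M_1,M_2,\ldots$ is a skew-symmetric or symmetric matrix over $\F$ whose
rank-width is at most $k$. Then there are $i<j$ and a nonsingular principal
submatrix $A$ of $M_j$ such that some principal submatrix of $(M_j/A)$ is
isomorphic to $M_i$.
\end{THM}

It remains only to translate minors back into matrices.

\begin{LEM}\label{lem:schur}
Let $M$ and $M'$ be matrices indexed by $V$ and $W\subseteq V$, respectively,
each equal to $\varepsilon$ times its transpose. If $N(M')$ is a minor of
$N(M)$, then $M'=(M/A)[W]$ for some nonsingular principal submatrix $A$ of $M$.
\end{LEM}
\begin{proof}
Let $C,D$ be the sets defining the minor. For each $x\in\F^W$ there is
$z\in\F^C$ with $M[C,W]x+M[C]z=0$ and $M[W]x+M[W,C]z=M'x$. Letting $x$ run
through the standard basis, we obtain a $C\times W$ matrix $T$ such that
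\begin{equation}\label{eq:T}
M[C,W]+M[C]\,T=0,\qquad M[W]+M[W,C]\,T=M'.
\end{equation}
Now choose $C\subseteq V\setminus W$ minimal such that \eqref{eq:T} has a
solution $T$. Transposing the first equation gives $M[W,C]=-T^tM[C]$.

Suppose that $M[C]z=0$ for a vector $z$ with $z_c\ne0$. Then $M[W,C]z=0$ as
well. So we can subtract multiples of $z$ from the columns of $T$ to make row
$c$ zero, while preserving \eqref{eq:T}. Deleting this row gives a solution for
$C\setminus\{c\}$, a contradiction. Hence $A=M[C]$ is nonsingular. Substituting
$T=-A^{-1}M[C,W]$ into the second equation gives $M'=(M/A)[W]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Pass to a subsequence in which $M_i^t=\varepsilon M_i$ for one sign
$\varepsilon$. By Lemma~\ref{lem:graph} and Theorem~\ref{thm:chain}, there are
$i<j$ such that $N(M_i)$ is a minor of $N(M_j)$ after renaming the indices of
$M_i$. Now apply Lemma~\ref{lem:schur}.
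\end{proof}

\begin{thebibliography}{99}

\bibitem{Diestel}
R.~Diestel, \emph{Graph theory}, third ed., Graduate Texts in Mathematics,
vol.~173, Springer, 2005.

\bibitem{GGW2002}
J.~F. Geelen, A.~M.~H. Gerards, and G.~Whittle, \emph{Branch-width and
well-quasi-ordering in matroids and graphs}, J. Combin. Theory Ser. B
\textbf{84} (2002), 270--290.

\bibitem{GGW2009}
J.~Geelen, B.~Gerards, and G.~Whittle, \emph{Tangles, tree-decompositions and
grids in matroids}, J. Combin. Theory Ser. B \textbf{99} (2009), 657--667.

\bibitem{Kante2012}
M.~M. Kant\'e, \emph{Well-quasi-ordering of matrices under Schur complement and
applications to directed graphs}, European J. Combin. \textbf{33} (2012),
1820--1841; arXiv:1102.2134.

\bibitem{Korhonen2024}
T.~Korhonen, \emph{Linear-time algorithms for $k$-edge-connected components,
$k$-lean tree decompositions, and more}, arXiv:2411.02658, 2024.

\bibitem{Korhonen2025}
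T.~Korhonen, \emph{Dynamic treewidth in logarithmic time}, arXiv:2504.02790,
2025.

\bibitem{NW1963}
C.~St.~J.~A. Nash-Williams, \emph{On well-quasi-ordering finite trees}, Proc.
Cambridge Philos. Soc. \textbf{59} (1963), 833--835.

\bibitem{Oum2008}
S.~Oum, \emph{Rank-width and well-quasi-ordering}, SIAM J. Discrete Math.
\textbf{22} (2008), 666--682.

\bibitem{Oum2012}
S.~Oum, \emph{Rank-width and well-quasi-ordering of skew-symmetric or symmetric
matrices}, Linear Algebra Appl. \textbf{436} (2012), 2008--2036. Statement
numbers refer to arXiv:1007.3807v1.

\bibitem{OS2006}
S.~Oum and P.~Seymour, \emph{Approximating clique-width and branch-width},
J. Combin. Theory Ser. B \textbf{96} (2006), 514--528.

\bibitem{Rado1942}
R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford
Ser. \textbf{13} (1942), 83--89.

\bibitem{RS1990}
N.~Robertson and P.~D. Seymour, \emph{Graph minors. IV. Tree-width and
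well-quasi-ordering}, J. Combin. Theory Ser. B \textbf{48} (1990), 227--254.

\end{thebibliography}
\end{document}
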